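# Uniqueness and sharp stability for polyharmonic operators with perturbations of order 2m−2

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dimension $n\ge3$, we show that boundary measurements determine an arbitrary anisotropic perturbation of $\Delta^m$ of order $2m-2$ whose coefficients lie in a suitable non-quasianalytic Gevrey class. The stability estimate we prove has the optimal form. For perturbations of order at most $m$, finite smoothness suffices, and the logarithmic exponent is optimal up to an additive constant. At order $2m-1$ uniqueness fails, even modulo conjugation.

## 1. Introduction

Let $n\ge3$ and $m\ge2$, and let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary. Coefficients are complex valued. We write $\Delta^m$ instead of $(-\Delta)^m$, which only changes signs. On $\mathbb C^n$, $z\cdot z'$ is the bilinear product and $|z|$ is the Hermitian norm.

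The Cauchy data of $u\in H^{2m}(\Omega)$ are
$$\Gamma u=(\Delta^ju,\partial_\nu\Delta^ju)_{0\le j<m}\in\prod_{j<m}H^{2m-2j-\frac12}(\partial\Omega)\times H^{2m-2j-\frac32}(\partial\Omega).$$
Two operators $P_1,P_2$ have **$\varepsilon$-close data** if for every $u_1\in H^{2m}(\Omega)$ with $P_1u_1=0$ there is $u_2\in H^{2m}(\Omega)$ with
$$P_2u_2=0,\qquad \|\Gamma u_1-\Gamma u_2\|\le\varepsilon\|\Gamma u_1\|.$$
If the Dirichlet-to-Neumann maps $\Lambda_{P_i}:(\Delta^ju)_j\mapsto(\partial_\nu\Delta^ju)_j$ exist, this holds with $\varepsilon=\|\Lambda_{P_1}-\Lambda_{P_2}\|$. If the Cauchy data sets are equal, it holds for every $\varepsilon>0$.

### Previous results

*Stability.* Aroua and Bellassoued [AB] proved logarithmic stability for perturbations of order two, with an exponent in $(0,1)$. Their first and second order coefficients are compactly supported in $\Omega$, and the second order coefficient is isotropic when $m=2$. To my knowledge, two is the highest order for which stability was known. For orders zero and one, including partial data, see [CK, LS, Ma].

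*Uniqueness.* Order one is due to Krupchyk, Lassas and Uhlmann [KLU], and order two to Bhattacharyya and Ghosh [BG1, BG2]. Bhattacharyya, Krishnan and Sahoo [BKS] reached order $m$, with partial data, assuming that the symbol of order $m$ is divisible by that of $\Delta$. Rough coefficients are treated in [BGF].

Sahoo and Salo [SS] reached order $2m-2$, but only for the problem linearized at $\Delta^m$. As they explain, the Carleman estimates used in the nonlinear problem restrict it to order at most $m$.

### New results

For $0\le\gamma<1$, an operator has **type $\gamma$** if it has the form
$$P=\Delta^m+\sum_{j=0}^{m-1}\ \sum_{|\alpha|\le(1+\gamma)(m-j)}a_{j\alpha}(x)\,\partial^\alpha\Delta^j. \tag{1}$$
Every perturbation of order at most $k$, where $m\le k\le2m-1$, has type $(k-m)/m$: use only $j=0$.

We compare two such operators whose difference has order at most $2m-2$:
$$R=P_2-P_1=\sum_{|\alpha|\le2m-2}r_\alpha\partial^\alpha\quad\text{in }\Omega. \tag{2}$$
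Put $\|R\|_p=\max_\alpha\|r_\alpha\|_{L^p(\Omega)}$. Let $G^s(M)$ be the set of restrictions to $\Omega$ of functions satisfying $\|\partial^\beta a\|_{L^2(\mathbb R^n)}\le M^{|\beta|+1}(\beta!)^s$ for all $\beta$.

**Theorem 1.** Let $s>1$ and $\gamma(2s-1)<1$. Let $P_1,P_2$ have type $\gamma$, have coefficients in $G^s(M)$, and satisfy (2). If their data are $\varepsilon$-close, with $0<\varepsilon\le\frac12$, then
$$\|R\|_\infty\le C\exp\big(-|\log\varepsilon|^{1/s}/C\big),\qquad C=C(\Omega,m,\gamma,s,M).$$
In particular, this holds for **any two perturbations of order at most $2m-2$** with coefficients in $G^s(M)$, provided $1<s<\frac{m-1}{m-2}$ (any $s>1$ if $m=2$).

**Theorem 2.** Let $\ell\ge8m+n$ be an integer. Let $P_1,P_2$ have type $0$, have coefficients of $H^\ell(\Omega)$-norm at most $M$, and satisfy (2). If their data are $\varepsilon$-close, with $0<\varepsilon\le\frac12$, then
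$$\|R\|_\infty\le C|\log\varepsilon|^{-(\ell-4m-n)},\qquad C=C(\Omega,m,\ell,M).$$
In particular, this holds for **any two perturbations of order at most $m$** with such coefficients.

In both theorems, equal Cauchy data imply $P_1=P_2$. No smallness, isotropy, support, boundary-value or topological assumption is made. Gevrey classes with $s>1$ contain compactly supported functions, so Theorem 1 is not a consequence of boundary determination.

**Theorem 3 (sharpness).** Let $\Omega$ be the unit ball.

(a) There is an operator $P=\Delta^m+Q$, with $Q$ of order $2m-1$, such that $\Lambda_P=\Lambda_{\Delta^m}$ and $P$ is not of the form $g^{-1}\Delta^mg$. The coefficients of $Q$ are compactly supported in $\Omega$ and can be taken in any Gevrey class of order $s>1$.

(b) Given $s>1$, there are $M$, numbers $\varepsilon_N\to0$ and potentials $V_N\in G^s(M)$ with
$$\|\Lambda_{\Delta^m+V_N}-\Lambda_{\Delta^m}\|\le\varepsilon_N,\qquad\|V_N\|_\infty\ge\exp(-C|\log\varepsilon_N|^{1/s}).$$
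There are likewise potentials bounded in $H^\ell(\Omega)$ with $\|V_N\|_\infty\ge|\log\varepsilon_N|^{-\ell}/C$.

Theorem 2 assumes more derivatives than [AB]. For general perturbations of order greater than $m$, we do not settle the case of merely $C^\infty$ coefficients.

### Method

We solve the inhomogeneous equations $P_1U_z=e^{z\cdot x}$ and $P_2^tV_z=e^{z\cdot x}$. Away from the cone $z\cdot z=0$, these solutions are nearly holomorphic in $z$ and nearly explicit. Near the cone we need only a crude bound.

Their $\bar\partial_z$-derivatives solve the homogeneous equations, so the boundary data control their pairing through $R$. Stokes' theorem then bounds certain two-dimensional residues, which determine the Fourier–Laplace transform of $R$.

Several ingredients are classical:

- The use of $\bar\partial$ in the complex frequency comes from inverse scattering [HN].
- The residues are Grothendieck residues [GH, Ch. 5].
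- Section 4 combines the averaging over complex shifts used for fundamental solutions [H, §7.3] with convexified weights, as in [KSU].
- The frequency splitting follows Alessandrini [A], and Theorem 3(b) adapts Mandache's example [M].

For Schrödinger operators, logarithmic exponents that grow with the smoothness are due to Novikov [N].

## 2. Residues detect polynomials of degree 2m−2

Let $\xi\in\mathbb C^n$ with $|\xi|=1$, and put
$$p=\zeta\cdot\zeta,\qquad q=(\xi-\zeta)\cdot(\xi-\zeta).$$
Since $n\ge3$, some real unit vector is orthogonal to both $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$. We can therefore choose real orthonormal coordinates in which $\xi_n=0$ and $|\xi_1|\ge n^{-1/2}$. Write $\zeta=(\zeta_1,\zeta'',\zeta_n)$. Then
$$\zeta_1=\frac{\xi\cdot\xi-2\xi''\cdot\zeta''-(q-p)}{2\xi_1},\qquad \zeta_n^2=p-\zeta_1^2-\zeta''\cdot\zeta''. \tag{3}$$

Fix $\zeta''\in\mathbb C^{n-2}$ with $|\zeta''|\le1$, and let $\Sigma\cong\mathbb C^2$ be the corresponding plane. By (3), $(p,q):\Sigma\to\mathbb C^2$ is a two-sheeted branched covering, whose sheets are exchanged by $\zeta_n\mapsto-\zeta_n$. The set
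$$\mathcal K=\{\zeta\in\Sigma:|p|\le2,\ |q|\le2\}$$
is compact. On it $|\zeta|<C_0$ and $|\xi-\zeta|<C_0$, where $C_0\ge1$ depends only on $n$.

Fix $\chi\in C_c^\infty(\{|\lambda|<2\})$ equal to $1$ near $\{|\lambda|\le1\}\subset\mathbb C$. Put $\chi_1=\chi(p)$ and $\chi_2=\chi(q)$. Let $\mathcal I_\xi$ be the family of functionals
$$I(\Phi)=\int_\Sigma\Phi\,\bar\partial\chi_1\wedge\bar\partial\chi_2\wedge\omega,\qquad \omega=p^aq^b\zeta_n^\iota\,d\zeta_1\wedge d\zeta_n,$$
where $|\zeta''|\le1$, $0\le a,b<m$ and $\iota\in\{0,1\}$. These are measures supported in $\{1\le|p|,|q|\le2\}$, with total mass bounded uniformly in $\xi$.

**Lemma 4.** For every polynomial $f=\sum_{|\alpha|\le2m-2}f_\alpha\zeta^\alpha$,
$$\sum_\alpha|f_\alpha|\le C\sup_{I\in\mathcal I_\xi}\big|I\big(f/(pq)^m\big)\big|,$$
where $C$ is independent of $\xi$.

*Proof.* The orthogonal change of coordinates affects only the constant. Give $p$ weight two, and give $q-p$, $\zeta''$ and $\zeta_n$ weight one. The substitutions (3) do not increase the weighted degree. Hence $f=g_0+\zeta_ng_1$, where $g_0,g_1$ belong to
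$$\mathcal V=\Big\{\sum_{2i+j\le2m-2}g_{ij}(\zeta'')\,p^i(q-p)^j:\ \deg g_{ij}\le2m-2\Big\}.$$
We regard $\mathcal V$ as a finite-dimensional space of polynomials in independent variables $p,q,\zeta''$. It does not depend on $\xi$.

On $\Sigma$ we have $dp\wedge dq=4\xi_1\zeta_n\,d\zeta_1\wedge d\zeta_n$. Summing over the two sheets gives
$$I\big(f/(pq)^m\big)=\frac1{2\xi_1}\int_{\mathbb C^2}g_{1-\iota}\,p^{a-m}q^{b-m}\,\bar\partial\chi(p)\wedge\bar\partial\chi(q)\wedge dp\wedge dq.$$
By Cauchy's formula, this is $\pm2\pi^2/\xi_1$ times the coefficient of $p^{m-1-a}q^{m-1-b}$ in $g_{1-\iota}(\cdot,\cdot,\zeta'')$.

We claim that the supremum of the moduli of these coefficients, over $a,b$ and $|\zeta''|\le1$, is a norm on $\mathcal V$. Suppose they all vanish for some element of $\mathcal V$. Fix $\zeta''$, and let $g$ be the homogeneous part of degree $d$ in $(p,q)$. Every monomial of $g$ is divisible by $p^m$ or $q^m$, so $g=0$ if $d<m$.

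If $d\ge m$, then $g$ has at most $\nu=2(d-m+1)$ monomials. The conditions $i+j=d$ and $2i+j\le2m-2$ force $j\ge\nu$. Thus $g(1,q)$ has at most $\nu$ monomials and vanishes to order at least $\nu$ at $q=1$. Applying $(q\,d/dq)^j$ at $q=1$, for $0\le j<\nu$, gives a Vandermonde system for its coefficients. Hence $g=0$, which proves the claim.

All norms on $\mathcal V$ are equivalent, so the functionals control the coefficients of $g_0$ and $g_1$. Substituting back for $p$ and $q$ bounds the coefficients of $f$, uniformly for $|\xi|=1$. ∎

## 3. Function spaces

We prove Theorems 1 and 2 together, calling them cases (G) and (H). Constants $C$ depend only on the a priori quantities in these theorems. Put
$$\delta_0=\frac1{24C_0},\qquad\delta=\frac{\delta_0}{4C_0}.$$

For a submultiplicative weight $w\ge1$ with $w(0)=1$, let $A_w$ be the Banach algebra of functions
$$f(x)=\int_{\mathbb R^n} e^{i\eta\cdot x}\,d\nu(\eta),\qquad\|f\|_w=\int w\,d|\nu|<\infty.$$
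The *spectrum* of $f$ is the support of $\nu$. We choose $w$, and a function $\varphi$ on $[0,\infty)$, as follows.

- **(G)** $w(\eta)=e^{\kappa|\eta|^{1/s}}$ and $\varphi(u)=\delta\kappa u^{1/s}$, where $\kappa=\kappa(n,s,M)>0$ is small. We also fix $\theta$ with $\gamma(2-1/s)<\theta<1/s$. This is possible because $\gamma(2s-1)<1$.
- **(H)** $w(\eta)=(1+|\eta|)^t$ and $\varphi(u)=t\log(1+u)$, where $t=\ell-2m-n/2>6m+1$.

Extend the coefficients to $\mathbb R^n$, using the definition of $G^s(M)$ or a Sobolev extension operator. By Plancherel and Cauchy–Schwarz, the coefficients and their derivatives of order at most $2m-1$ are bounded in $A_w$.

The formal transpose $P_2^t$ again has type $\gamma$. Indeed, $\Delta(af)=a\Delta f+2\nabla a\cdot\nabla f+(\Delta a)f$. Hence $\Delta^j\partial^\alpha(af)$ is a combination of terms $(\partial^\beta a)\partial^{\alpha'}\Delta^{j'}f$ with
$$j'\le j,\qquad|\alpha'|\le|\alpha|+j-j',\qquad|\beta|\le|\alpha|+2j\le2m-1.$$
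In Sections 4 and 5, $P$ denotes either $P_1$ or $P_2^t$. It has the form (1), with coefficients bounded in $A_w$.

For $\tau\ge1$ put $\varphi_\tau(u)=\varphi(\tau+u)-\varphi(\tau)$. Both $\varphi$ and $\varphi_\tau$ are increasing, concave and zero at $0$. They are therefore subadditive, and $\varphi_\tau\le\varphi$. Write $A_\tau$ and $\|\cdot\|_\tau$ for the algebra and norm with weight $e^{\varphi_\tau(|\eta|)}$. Then $\|f\|_\tau\le\|f\|_w$.

Fix $X_0,X_1,\dots,X_n\in A_w\cap C_c^\infty(\mathbb R^n)$ such that $X_0=1$ on $\Omega$ and $X=(X_1,\dots,X_n)$ equals $x$ on $\operatorname{supp}X_0$. In case (G), use cutoffs of Gevrey order strictly between $1$ and $s$. The exponential series gives
$$\|e^{y\cdot X}\|_w\le e^{C_X|y|}\qquad(y\in\mathbb C^n). \tag{4}$$

For a function $g$ on $\Omega$, let $|g|_\tau=\inf\{\|f\|_\tau:f|_\Omega=g\}$. This is a Banach algebra norm and dominates the supremum norm. Let $\mathcal X$ be the Banach space of $U\in C^{2m}(\Omega)$ for which
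$$[U]_c=\sum_{|\alpha|\le2m}|e^{-c\cdot x}\partial^\alpha U|_\tau$$
is finite. Here $c\in\mathbb R^n$, and we suppress the dependence on $\tau$. These norms satisfy
$$[U]_c\le e^{C_X|c-c'|}[U]_{c'},\qquad\|U\|_{H^{2m}(\Omega)}\le Ce^{C|c|}[U]_c. \tag{5}$$

## 4. Solvability with subexponential loss

**Lemma 5.** There is $\tau_0$ with the following property. For $\tau\ge\tau_0$ and $c\in\mathbb R^n$ with $|c|\le2C_0\tau$, there is a linear map $G_c:A_\tau\to\mathcal X$ such that
$$PG_cf=e^{c\cdot x}f\ \text{ in }\Omega,\qquad[G_cf]_c\le L\|f\|_\tau.$$
Here $L=C\tau^m$ in case (H), and $L=C\tau^me^{C\tau^\theta}$ in case (G).

*Proof.* Put $d(z)=|z\cdot z|/|z|$, with $d(0)=0$. This function is $3$-Lipschitz, and $d(z)\le|z|$.

Let $\rho=K\tau^\gamma$. We will choose $K\ge2$ first and $\tau_0$ afterwards. Until $K$ is fixed, constants $C$ do not depend on it. Define

- in case (H): $b=\rho^2=K^2$ and $h(z)=0$;
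- in case (G): $b=\tau^\theta$ and $h(z)=\varphi(\min\{d(z),2\rho\})$.

For large $\tau$ we have $0\le h\le b/2$. In case (G) this follows from $\gamma/s<\theta$.

Write $y=\operatorname{Re}z-c$. For complex measures $\mu$ on $\mathbb C^n$, put
$$\|\mu\|=\int W\,d|\mu|,\qquad W(z)=\exp\Big(\frac{|y|^2}b+\varphi_\tau(|\operatorname{Im}z|)-h(z)\Big),$$
and let $\mathcal L\mu(x)=\int e^{z\cdot x}\,d\mu(z)$. Subadditivity gives
$$W(z+i\eta)\le W(z)\,w(\eta)\qquad(\eta\in\mathbb R^n). \tag{6}$$
In case (G) we use here that $|h(z+i\eta)-h(z)|\le3\varphi(|\eta|)$ and $4\delta\le1$.

Let $Z=\{z:|y|\le(C_X+1)b\}$. For large $\tau$, every point within distance $100\rho$ of $Z$ satisfies $|\operatorname{Re}z|\le3C_0\tau$.

**Step 1: moving measures away from the cone.** For $d(z)<\rho$, set
$$v=4\rho\,\bar z/|z|\quad\text{if }|z|\ge16\rho,\qquad v=(100\rho,0,\dots,0)\quad\text{otherwise}.$$
Then $z'=z+\lambda v$ satisfies $d(z')\ge2\rho$ for every $\lambda\in\mathbb C$ with $|\lambda|=1$. In the first case,
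$$|z'\cdot z'|\ge8\rho|z|-\rho|z|-16\rho^2\ge6\rho|z|,\qquad|z'|\le\tfrac54|z|.$$
In the second case, $|z'\cdot z'|\ge(10^4-3200-256)\rho^2$ and $|z'|\le116\rho$.

Define an operator $J$ on measures by the following Borel kernel. It fixes the point mass $\delta_z$ if $d(z)\ge\rho$. Otherwise,
$$J\delta_z=\frac1{2\pi}\int_{|\lambda|=1}e^{-2\lambda v\cdot y/b}\,\delta_{z+\lambda v}\,|d\lambda|.$$
The mean value property gives $\mathcal LJ\mu=\mathcal L\mu$. The exponential factor cancels the cross term in $|y+\operatorname{Re}(\lambda v)|^2/b$. Therefore
$$|e^{-2\lambda v\cdot y/b}|\,\frac{W(z+\lambda v)}{W(z)}\le\exp\Big(\frac{10^4\rho^2}b+\varphi_\tau(100\rho)+h(z)-h(z+\lambda v)\Big).$$

In case (H), the exponent is at most $10^4+1$ for large $\tau$. In case (G),
$$h(z+\lambda v)-h(z)\ge\delta\kappa(2^{1/s}-1)\rho^{1/s},$$
whereas, as $\tau\to\infty$,
$$\rho^2/b=o(\rho^{1/s}),\qquad\varphi_\tau(100\rho)\le100\rho\,\varphi'(\tau)=o(\rho^{1/s}).$$
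The first relation uses $\theta>\gamma(2-1/s)$. The second uses $\rho=o(\tau)$ and $s>1$. In both cases, $\|J\|$ is bounded by an absolute constant for $\tau\ge\tau_0(K)$.

**Step 2: division by the symbol.** Let $\mu$ be carried by $Z$. Then $J\mu$ is carried by the set where $d(z)\ge\rho$ and $|\operatorname{Re}z|\le3C_0\tau$. On this set $|z|\ge1$. If moreover $|z|>6C_0\tau$, then
$$|z\cdot z|\ge|z|^2-2|\operatorname{Re}z|^2\ge|z|^2/2.$$
Treating $|z|\le6C_0\tau$ and $|z|>6C_0\tau$ separately, we find on this set that $|z|^\gamma/d(z)\le C/K$ and $|z|/d(z)\le C\tau$. Consequently,
$$|z^\alpha|\,|z\cdot z|^{j-m}\le C/K\qquad\big(j<m,\ |\alpha|\le(1+\gamma)(m-j)\big), \tag{7}$$
$$|z^\alpha|\,|z\cdot z|^{-m}\le C\tau^m\qquad(|\alpha|\le2m). \tag{8}$$

Put $H\mu=(z\cdot z)^{-m}J\mu$. By (8), we may differentiate $\mathcal LH\mu$ under the integral $2m$ times. Multiplication by a coefficient $a_{j\alpha}$ corresponds to convolution in $\operatorname{Im}z$ with its spectral measure. Thus (6) and (7) give
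$$P\mathcal LH\mu=\mathcal L(\mu+T\mu),\qquad\|T\mu\|\le\frac CK\|\mu\|,$$
with $T$ linear. Fix $K$ so that $\|T\|\le\frac12$.

**Step 3: restriction to $\Omega$.** For a measure $\nu$, let
$$\pi\nu=\int e^{y\cdot X}e^{i\operatorname{Im}z\cdot x}\,d\nu(z).$$
Then $\mathcal L\nu=e^{c\cdot x}\pi\nu$ on $\Omega$. Expanding the exponential as in (4) shows that $\pi\nu\in A_\tau$ and
$$\|\pi\nu\|_\tau\le\int\exp\big(C_X|y|-|y|^2/b+b/2\big)\,W\,d|\nu|.$$
This is always at most $e^{Cb}\|\nu\|$. If $\nu$ is carried by the complement $Z^c$, it is at most $e^{-b/2}\|\nu\|$.

Given $f\in A_\tau$, transfer its spectral measure to $c+i\mathbb R^n$. This gives a measure $\mu_0$ with $\mathcal L\mu_0=e^{c\cdot x}f$ and $\|\mu_0\|\le\|f\|_\tau$. Put
$$\mu=(1+\mathbf 1_ZT)^{-1}\mu_0,\qquad G^0f=(\mathcal LH\mu)|_\Omega.$$
The measure $\mu$ is carried by $Z$, and $\|\mu\|\le2\|f\|_\tau$. On $\Omega$,
$$PG^0f=e^{c\cdot x}(f+Df),\qquad Df=\pi(\mathbf 1_{Z^c}T\mu).$$
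The operator $D$ has norm at most $e^{-b/2}\le\frac12$ on $A_\tau$. Also $e^{-c\cdot x}\partial^\alpha G^0f=\pi(z^\alpha H\mu)$ on $\Omega$, so (8) gives $[G^0f]_c\le C\tau^me^{Cb}\|f\|_\tau$. Take $G_c=G^0(1+D)^{-1}$. ∎

## 5. Solutions that are nearly holomorphic away from the cone

Put
$$\Theta=e^{\varphi_\tau(C_0\tau)},\qquad\Upsilon=\sup_{|\eta|\ge\delta_0\tau}\frac{e^{\varphi_\tau(|\eta|)}}{w(\eta)}\le1.$$
In case (H), $\Theta\le C$ and $\Upsilon\le C\tau^{-t}$. In case (G), the choice of $\delta$ gives
$$\Theta^2\Upsilon\le\exp\big(2\delta\kappa(C_0\tau)^{1/s}-(1-\delta)\kappa(\delta_0\tau)^{1/s}\big)\le\exp\big(-\tfrac14\kappa(\delta_0\tau)^{1/s}\big).$$
Since $t>6m+1$ in case (H), and $\theta<1/s$ in case (G), we have in both cases
$$\tau^{4m+1}L^2\Theta^2\Upsilon\longrightarrow0\qquad(\tau\to\infty). \tag{9}$$

**Lemma 6.** After increasing $\tau_0$, for each $\tau\ge\tau_0$ there is a smooth map $z\mapsto U_z\in\mathcal X$ on $\{|z|<C_0\tau\}$ with the following properties. Here $\bar\partial$ denotes any of the derivatives $\partial/\partial\bar z_j$.

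(i) $PU_z=e^{z\cdot x}$ in $\Omega$. In particular, $P\bar\partial U_z=0$.

(ii) $[U_z]_{\operatorname{Re}z}+[\bar\partial U_z]_{\operatorname{Re}z}\le CL\Theta$.

(iii) If $|z\cdot z|>\tau^2/2$, there is $Y_z\in A_w$ with spectrum in $\{|\eta|\le\delta_0\tau\}$ such that $\|Y_z\|_w\le C/\tau$ and
$$\Big[U_z-\frac{e^{z\cdot x}(1+Y_z)}{(z\cdot z)^m}\Big]_{\operatorname{Re}z}+[\bar\partial U_z]_{\operatorname{Re}z}\le CL\Theta\Upsilon.$$

*Proof.* Let $\Pi$ restrict spectral measures to $\{|\eta|\le\delta_0\tau\}$. It is a contraction on $A_w$.

Suppose first that $|z|<C_0\tau$ and $|z\cdot z|>\tau^2/4$. Then $|(z+i\eta)\cdot(z+i\eta)|\ge\tau^2/8$ for $|\eta|\le\delta_0\tau$. Write
$$e^{-z\cdot x}Pe^{z\cdot x}=\Delta_z^m+Q_z,\qquad\Delta_z=(z+\nabla)\cdot(z+\nabla).$$
On $\Pi A_w$, the operator $\Delta_z^m$ has an inverse of norm at most $C\tau^{-2m}$. The operator $Q_z:\Pi A_w\to A_w$ has norm at most $C\tau^{2m-1}$. A Neumann series therefore solves $(\Delta_z^m+\Pi Q_z)E_z=1$ in $\Pi A_w$. The solution is holomorphic in $z$ and has the form
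$$E_z=(z\cdot z)^{-m}(1+Y_z),\qquad\|Y_z\|_w\le C/\tau.$$
It satisfies $[e^{z\cdot x}E_z]_{\operatorname{Re}z}\le C\Theta$ and
$$P(e^{z\cdot x}E_z)=e^{z\cdot x}(1+S_z),\qquad S_z=(1-\Pi)Q_zE_z.$$
The remainder $S_z$ is holomorphic in $z$, is bounded in $A_w$, and has spectrum in $\{|\eta|\ge\delta_0\tau\}$. Hence $\|S_z\|_\tau\le C\Upsilon$.

Let $\psi(z)$ be a fixed smooth function of $z\cdot z/\tau^2$ that vanishes for $|z\cdot z|\le\tau^2/3$ and equals $1$ for $|z\cdot z|\ge\tau^2/2$. Let $(\psi_c)_{c\in\mathbb Z^n}$ be a partition of unity on $\mathbb R^n$ formed by the integer translates of one function in $C_c^\infty$. Define
$$U_z=\psi(z)e^{z\cdot x}E_z+\sum_c\psi_c(\operatorname{Re}z)\,G_c\Big(X_0e^{(z-c)\cdot X}\big(1-\psi(z)(1+S_z)\big)\Big).$$
Only boundedly many $c$ contribute, and they satisfy $|c-\operatorname{Re}z|\le C$. Property (i) follows from Lemma 5.

The $A_\tau$-valued function $X_0e^{(z-c)\cdot X}$ is entire in $z$. It equals $X_0e^{(\operatorname{Re}z-c)\cdot X}e^{i\operatorname{Im}z\cdot x}$, so its norm is at most $C\Theta$ for the contributing $c$.

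Thus $\bar\partial$ falls only on $\psi$ and $\psi_c$, whose derivatives are bounded. Lemma 5 and (5) give (ii). Where $|z\cdot z|>\tau^2/2$, we have $1-\psi(1+S_z)=-S_z$, which gives (iii). ∎

## 6. Proof of Theorems 1 and 2

Put $B(u,v)=\int_\Omega(Ru)\,v\,dx$.

**Step 1: the boundary data.** If $u,v\in H^{2m}(\Omega)$ satisfy $P_1u=0$ and $P_2^tv=0$, then
$$|B(u,v)|\le C\varepsilon\|u\|_{H^{2m}}\|v\|_{H^{2m}}. \tag{10}$$
To see this, choose $u_2$ with $P_2u_2=0$ and $\|\Gamma(u-u_2)\|\le\varepsilon\|\Gamma u\|$. The components of $\Gamma$ form a Dirichlet system of order $2m$. By the trace theorem [LM], $\Gamma$ is bounded, has a bounded right inverse, and has kernel $H_0^{2m}(\Omega)$.

Hence $u-u_2=u_0+u_*$, with $u_0\in H_0^{2m}(\Omega)$ and $\|u_*\|_{H^{2m}}\le C\varepsilon\|u\|_{H^{2m}}$. Now $Ru=P_2(u-u_2)$ and $\int_\Omega(P_2u_0)v=0$. So $B(u,v)=\int_\Omega(P_2u_*)v$, which proves (10).

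**Step 2: a weighted norm for $R$.** Let $\sigma\ge\tau_0$ be a parameter. All constants in Steps 2–4 are independent of $\sigma$. With $\mathbf e=(1,0,\dots,0)$ and $\eta\in\mathbb R^n$, define
$$\tau(\eta)=|\sigma\mathbf e+i\eta|,\qquad F_\alpha(\eta)=\int_\Omega r_\alpha e^{(\sigma\mathbf e+i\eta)\cdot x}\,dx,$$
$$\mathcal N(\eta)=\sum_{|\alpha|\le2m-2}\tau(\eta)^{|\alpha|}|F_\alpha(\eta)|,\qquad\mathfrak M=\sup_\eta e^{-\varphi(\tau(\eta))}\mathcal N(\eta).$$
The functions $F_\alpha$ are bounded, so $\mathfrak M<\infty$.

For any $\tau\ge\sigma$ we have $\tau(\eta')\le\tau+|\eta'|$. Hence $|F_\alpha(\eta')|\le\mathfrak Me^{\varphi(\tau)}e^{\varphi_\tau(|\eta'|)}$. Integrating against spectral measures gives
$$\Big|\int_\Omega r_\alpha e^{\sigma x_1}g\,dx\Big|\le\mathfrak Me^{\varphi(\tau)}|g|_\tau. \tag{11}$$
Since $|\cdot|_\tau$ is submultiplicative, it follows that
$$|B(u,v)|\le\mathfrak Me^{\varphi(\tau)}[u]_c[v]_{c'}\qquad\text{whenever }c+c'=\sigma\mathbf e. \tag{12}$$

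**Step 3: the residues are small.** Fix $\eta$. Put $\tau=\tau(\eta)$ and $\xi=(\sigma\mathbf e+i\eta)/\tau$, and take $I\in\mathcal I_\xi$. Let $U$ and $V$ be the families of Lemma 6 for $P_1$ and $P_2^t$. For $\zeta\in\Sigma$ near $\mathcal K$, put
$$z=\tau\zeta,\qquad z'=\tau(\xi-\zeta),\qquad u=U_z,\qquad v=V_{z'}.$$
Then $\operatorname{Re}z+\operatorname{Re}z'=\sigma\mathbf e$, $z\cdot z=\tau^2p$ and $z'\cdot z'=\tau^2q$.

From now on $\bar\partial$ acts on $\Sigma$. Define a function and two $(0,1)$-forms by
$$\Phi=B(u,v),\qquad\Psi_1=B(\bar\partial u,v),\qquad\Psi_2=B(u,\bar\partial v).$$
They satisfy
$$\bar\partial\Phi=\Psi_1+\Psi_2,\qquad\bar\partial\Psi_1=\sum_{j,k\in\{1,n\}}B(\partial_{\bar\zeta_j}u,\partial_{\bar\zeta_k}v)\,d\bar\zeta_k\wedge d\bar\zeta_j.$$
A direct calculation gives
$$\begin{aligned}\bar\partial\big(\chi_1\Phi\,\bar\partial\chi_2+\chi_1\chi_2\Psi_1\big)={}&\Phi\,\bar\partial\chi_1\wedge\bar\partial\chi_2+\chi_1\Psi_2\wedge\bar\partial\chi_2\\&+\chi_2\,\bar\partial\chi_1\wedge\Psi_1+\chi_1\chi_2\,\bar\partial\Psi_1.\end{aligned}\tag{13}$$

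Wedge (13) with the holomorphic $(2,0)$-form $\omega$ and integrate over $\Sigma$. The form in parentheses is supported in $\mathcal K$, so the left side gives zero by Stokes' theorem. The first term on the right gives $I(\Phi)$.

On the support of $\bar\partial\chi_2$ we have $|q|\ge1$, so Lemma 6(iii) applies to $\bar\partial v$. On the support of $\bar\partial\chi_1$ it applies to $\bar\partial u$. By (12) and Lemma 6(ii), the second and third terms are therefore bounded by $C\tau L^2\Theta^2\Upsilon\,\mathfrak Me^{\varphi(\tau)}$. The factor $\tau$ comes from the chain rule.

In the last term, both arguments of $B$ solve the homogeneous equations. By (10), (5) and Lemma 6(ii), this term is bounded by $C\varepsilon e^{C\tau}$. Thus
$$|I(\Phi)|\le C\tau L^2\Theta^2\Upsilon\,\mathfrak Me^{\varphi(\tau)}+C\varepsilon e^{C\tau}. \tag{14}$$

**Step 4: computing the residues.** On the support of $I$ we have $|p|,|q|\ge1$, so Lemma 6(iii) applies to both families. Write $Y'_{z'}$ for the correction term of $V$. By (12),
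$$\Phi=\frac{\tau^{-4m}}{(pq)^m}\sum_\alpha\int_\Omega r_\alpha e^{(\sigma\mathbf e+i\eta)\cdot x}(z^\alpha+g_\alpha)\,dx+O\big(L^2\Theta^2\Upsilon\,\mathfrak Me^{\varphi(\tau)}\big), \tag{15}$$
where
$$g_\alpha=\big((z+\partial)^\alpha(1+Y_z)\big)(1+Y'_{z'})-z^\alpha.$$

The spectrum of $g_\alpha$ lies in $\{|\eta'|\le\tau/2\}$, and $\|g_\alpha\|_w\le C\tau^{|\alpha|-1}$. For such $\eta'$ we have $\tau/2\le\tau(\eta+\eta')\le\tau+|\eta'|$, and so
$$|F_\alpha(\eta+\eta')|\le C\tau^{-|\alpha|}\mathfrak Me^{\varphi(\tau)}w(\eta').$$
The terms containing $g_\alpha$ therefore contribute at most $C\tau^{-1}\mathfrak Me^{\varphi(\tau)}$ to the sum in (15).

The rest of that sum is the polynomial $f(\zeta)=\sum_\alpha\tau^{|\alpha|}F_\alpha(\eta)\zeta^\alpha$, of degree at most $2m-2$. Lemma 4, (14) and (15) now give
$$\mathcal N(\eta)\le C\big(\tau^{-1}+\tau^{4m+1}L^2\Theta^2\Upsilon\big)\mathfrak Me^{\varphi(\tau)}+C\varepsilon e^{C_1\tau}. \tag{16}$$

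**Step 5: absorption.** We always have $\tau(\eta)\ge\sigma$. By (9), we can fix $\sigma$ so large that (16) implies
$$e^{-\varphi(\tau(\eta))}\mathcal N(\eta)\le\tfrac12\mathfrak M+C\varepsilon e^{C_1\tau(\eta)}\qquad\text{for all }\eta.$$
Constants may now depend on this fixed $\sigma$.

Put $\tau_1=|\log\varepsilon|/(2C_1)$. We may assume $\tau_1\ge\sigma$, since otherwise both theorems follow from the a priori bounds. Use the last inequality when $\tau(\eta)\le\tau_1$, and the trivial bound $|F_\alpha|\le C\|R\|_2$ when $\tau(\eta)>\tau_1$. Since $\mathfrak M$ is finite,
$$\mathfrak M\le C\varepsilon^{1/2}+C\|R\|_2\sup_{\tau\ge\tau_1}\tau^{2m-2}e^{-\varphi(\tau)}.$$

Each $\overline{r_\alpha}$ has an extension bounded in $A_w$. Apply (11) with $\tau=\sigma$ and $g=e^{-\sigma x_1}\overline{r_\alpha}$. By (4), $|g|_\sigma\le C$, so $\|R\|_2^2\le C\mathfrak M$. Combining the two inequalities gives
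$$\|R\|_2\le C\varepsilon^{1/4}+C\sup_{\tau\ge\tau_1}\tau^{2m-2}e^{-\varphi(\tau)}.$$

In case (G), the right side is at most $C\exp(-|\log\varepsilon|^{1/s}/C)$. In case (H), it is at most $C|\log\varepsilon|^{-(\ell-4m-n/2+2)}$.

Finally, apply the Gagliardo–Nirenberg inequality
$$\|r\|_{L^\infty(\Omega)}\le C\|r\|_{L^2(\Omega)}^{1-n/(2\ell)}\|r\|_{H^\ell(\Omega)}^{n/(2\ell)},$$
taking $\ell=n$ in case (G). In case (G) this changes only the constant. In case (H) it lowers the exponent by at most $n/2$. Both theorems follow. ∎

## 7. Proof of Theorem 3

### (a) Non-uniqueness at order 2m−1

Write $r=|x|=e^t$ and $\partial=\partial_t$. On spherical harmonics of degree $l$, the operator $-\Delta_{S^{n-1}}+(n-2)^2/4$ acts as $k^2$, where $k=l+(n-2)/2$. With $c_j=2j-m+1$, define polynomials $F,F_0,F_1$ by
$$F(\lambda,k)=\prod_{j=0}^{m-1}(\lambda-k-c_j)=F_0(\lambda^2,k)+\lambda F_1(\lambda^2,k).$$
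The set $\{c_j\}$ is symmetric about $0$, so $F(-\lambda,-k)=(-1)^mF(\lambda,k)$. Hence each of $F_0,F_1$ is either even or odd in $k$. Separation of variables gives
$$r^{m+n/2}\Delta^mr^{m-n/2}=\prod_j\big((\partial-c_j)^2-k^2\big)=(-1)^mF(-\partial,k)F(\partial,k).$$

**The operator.** Take $0\ne\mu\in C_c^\infty((-\infty,0))$ in the desired Gevrey class. Put $A=(\partial+\mu)\partial$ and $\tilde A=\partial(\partial+\mu)$, so that $\partial A=\tilde A\partial$. Define ordinary differential operators of order $m$ by
$$L_+=F_0(A,k)+\partial F_1(A,k),\qquad L_-=F_0(\tilde A,k)-\partial F_1(A,k).$$
Their leading coefficients are $\pm1$. The relation $\partial A=\tilde A\partial$ makes the cross terms in their product cancel:
$$L_-L_+=F_0(\tilde A,k)F_0(A,k)-\big(\partial F_1(A,k)\big)^2.$$

This is a polynomial in $k^2$. Substituting $-\Delta_{S^{n-1}}+(n-2)^2/4$ for $k^2$, we obtain a differential operator
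$$P=(-1)^mr^{-m-n/2}L_-L_+\,r^{n/2-m}.$$
It equals $\Delta^m$ where $t\notin\operatorname{supp}\mu$, in particular near the origin and near $\partial\Omega$. The difference $Q=P-\Delta^m$ has order at most $2m-1$.

**Its boundary data.** Let $u\in H^{2m}(\Omega)$ solve $Pu=0$. Let $r^{m-n/2}f(t)Y$ be its component along a spherical harmonic $Y$ of degree $l$. Then $L_-L_+f=0$.

Near the origin, this component is a smooth $m$-harmonic function, hence a combination of the polynomials $r^{l+2j}Y$ with $0\le j<m$. Thus for $t\ll0$, $f$ is a combination of the functions $e^{(k+c_j)t}$, and $L_+f=0$ there. Uniqueness for the ordinary differential equation $L_-(L_+f)=0$ gives $L_+f=0$ for all $t$.

Near $t=0$ we again have $L_+=F(\partial,k)$. So near $\partial\Omega$ the component coincides with an $m$-harmonic polynomial.

If the Navier data $(\Delta^ju|_{\partial\Omega})_{j<m}$ vanish, this polynomial vanishes, and then $f\equiv0$. The Navier problem for $P$ has index zero, so it is uniquely solvable. Comparing components gives $\Lambda_P=\Lambda_{\Delta^m}$.

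**It is not a conjugate of $\Delta^m$.** Let $f_0,f_1$ be defined by $(\lambda-k)^m=f_0(\lambda^2,k)+\lambda f_1(\lambda^2,k)$. Then
$$f_0(y,k)^2-yf_1(y,k)^2=(k^2-y)^m.$$
Both $A$ and $\tilde A$ equal $\partial^2+\mu\partial$ modulo order zero. Differentiating the last identity in $y$, we find that the symbol of $Q$ of order $2m-1$ is
$$(-1)^mr^{-2m}\mu\,\lambda\big(f_1(\lambda^2,k)^2-m(k^2-\lambda^2)^{m-1}\big),$$
where $\lambda$ stands for $\partial$. At $\lambda=k\ne0$ the bracket equals $(2k)^{2m-2}$. So this symbol is not divisible by the symbol $r^{-2}(\lambda^2-k^2)$ of $\Delta$.

In contrast, the part of $g^{-1}\Delta^mg$ of order $2m-1$ is $2m\,g^{-1}\nabla g\cdot\nabla\Delta^{m-1}$, whose symbol is divisible by that of $\Delta$. ∎

*Remark.* The linearized result modulo conjugation in the arXiv version of [SS] restricts the coefficient of order $2m-1$ to the form $b\cdot\nabla\Delta^{m-1}$ only for $m\ge4$. Linearizing our example in $\mu$ shows that a restriction is needed for $m=2,3$ as well.

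### (b) Optimality of the rates

Let $\vartheta$ be the polar angle in the $(x_1,x_2)$-plane. Choose a function $\phi$ of Gevrey order $s$ with $\max|\phi|=1$. Take it invariant under rotations in that plane and compactly supported in $\{|x|<\frac12,\ (x_1,x_2)\ne0\}$. Put
$$V=V_N=a_Ne^{iN\vartheta}\phi.$$

On $\operatorname{supp}\phi$, Cauchy's estimates give $|\partial^\beta e^{iN\vartheta}|\le C^{|\beta|}(N+|\beta|)^{|\beta|}$. Also $N^j\le s^{sj}(j!)^se^{N^{1/s}}$ for all $j$. Thus the choice $a_N=e^{-N^{1/s}}$ puts all $V_N$ in a single class $G^s(M)$. The choice $a_N=N^{-\ell}$ gives a bounded sequence in $H^\ell(\Omega)$. It suffices to prove that, for large $N$,
$$\|\Lambda_{\Delta^m+V}-\Lambda_{\Delta^m}\|\le C2^{-N/2}=:\varepsilon_N. \tag{17}$$

Let $G$ be the Dirichlet inverse of $\Delta$. For large $N$, the operator $VG^m$ has norm at most $\frac12$ on $L^2(\Omega)$. The Navier problem for $\Delta^m+V$ is then uniquely solvable.

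Choose an orthonormal basis of spherical harmonics that are eigenfunctions of $-i\partial_\vartheta$. The eigenvalue, or angular momentum, of a harmonic $Y$ of degree $l$ has modulus at most $l$. The $m$-harmonic function whose Navier data are $Y$ in slot $j$ and zero elsewhere is $u=G^j(r^lY)$. We have
$$G(r^{l+2i}Y)=\frac{(r^{l+2i+2}-r^l)Y}{(2i+2)(2l+2i+n)},$$
and hence $\|u\|_{L^2(|x|<1/2)}\le C2^{-l}$.

By Green's formula, the matrix entries of $\Lambda_{\Delta^m+V}-\Lambda_{\Delta^m}$ in this basis have the form
$$-\int_\Omega\overline{u'}\,(1+VG^m)^{-1}Vu\,dx,$$
where $u,u'$ are such functions, of degrees $l,l'$. The integrand is supported in $\{|x|<\frac12\}$, so each entry is bounded by $C2^{-l-l'}$.

The operator $G$ preserves angular momentum, and multiplication by $V$ raises it by $N$. Expanding the Neumann series shows that the entry vanishes unless $l+l'\ge N$. The multiplicities and the Sobolev weights grow only polynomially in $l$ and $l'$, so summing the entries proves (17). ∎
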